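\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Market Share and Phase Transitions]{Market Share and Phase Transitions in Gibbsian Potential Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campbell showed that the Gibbs equilibrium of a one-market linear Cournot oligopoly has no phase transition. We determine how far this extends to arbitrary networks of markets, with arbitrary costs and bounded, possibly indivisible, outputs. Let the competitive interaction be a positive semidefinite matrix $K$ with diagonal entries at most $\eps$ and norm at most $\Lambda\ge2$. If $\eps\log\Lambda$ is below a universal constant, then the volatility and the relaxation time of logit dynamics are bounded, independently of the number of agents and the rank of $K$. An aligning interaction of norm up to $1-O(\sqrt\eps)$ may be added. A minority game with many markets shows that the logarithm is necessary. In economic terms, when no firm holds more than a share $1/N$ of any market, a phase transition can occur at inverse temperature of order $N/\log N$, and no earlier.
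\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Agents who play a potential game \cite{MS} with random errors settle into a Gibbs measure, whether they revise by logit choice \cite{Bl} or by noisy gradient steps \cite{Ca}. Campbell \cite{Ca} computed the free energy of this measure for the linear Cournot oligopoly with identical firms. He found that it has no phase transition at any fixed temperature as the number of firms grows. He also argued that ordered phases should appear once competition is local or falls off with distance.

His calculation uses the fact that all firms meet in one market, so that the interaction has rank one. In a large economy the number of markets grows with the number of firms, and each firm keeps a small but fixed share of the markets it serves. The interaction is then a positive semidefinite matrix $K$ of large rank. Two numbers describe its size, in units of the noise. The largest diagonal entry $\eps$ measures the effect of a firm on its own price. The norm $\|K\|$ measures the effect on prices of all firms acting together. We ask how large $\|K\|$ can be, for a given $\eps$, before a phase transition becomes possible.

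For agents with two actions this is a question about antiferromagnetic Ising models. The spectral condition of \cite{BB,EKZ,CE} covers $\|K\|<1$; see \cite{AKV} for refinements. Mikulincer and Sohn \cite{MiS} treat one large negative eigenvalue, of size up to $n^{1-o(1)}$ for $n$ spins. For general rank, the closest result we know is that of Guo, Spielman and Zhang \cite{GSZ}, which strengthens a criterion of Sihan Wang \cite{Wa1}. They obtain a spectral gap whenever the matrix with entries $-\tanh K_{ij}$ off the diagonal, and zeros on it, has largest eigenvalue below one. In terms of our two numbers, this covers $\|K\|$ up to order $\eps^{-2}$, and Example~\ref{Ex:circle} shows that in general it covers no more.

For a continuum of actions, uniform Poincar\'e and logarithmic Sobolev inequalities are known for mean-field diffusions \cite{GLWZ,Wa2,CNZ}. These results rest on a gradient inequality for a single agent. Such an inequality is unavailable for indivisible outputs, and its constant can be exponentially large in the inverse temperature for non-convex costs.

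We prove that the answer is $\|K\|=e^{\Theta(1/\eps)}$. Theorem~\ref{T:main} gives the absence of a transition below $e^{c/\eps}$, for all bounded action sets and all costs, with constants that do not depend on the number of agents. Proposition~\ref{P:sharp} gives a transition below $3e^{\pi^2/(2\eps)}$. In terms of the market share $1/N$, the range of inverse temperatures grows from order $N^{2/3}$, which follows from \cite{GSZ} for two actions, to the optimal order $N/\log N$.

The proof first splits the agents into about $\|K\|/\eps$ blocks, using the theorem of Marcus, Spielman and Srivastava \cite{MSS}. It then alternates two steps. One doubles the number of blocks and loses a constant factor in the estimates. This step adapts Oppenheim's trickle-down argument \cite{O} and the local-to-global method of \cite{ALO}. The other recovers the lost factor, at the price of increasing $1/\eps$ by a constant. It uses Eldan's stochastic localization \cite{E}, in the form of a Gaussian observation \cite{EM}, run only for a time of order $\eps$. There are about $\log(\|K\|/\eps)$ rounds, which explains the threshold. The recovery step (Lemma~\ref{L:smooth}) and the alternation are the new ingredients.

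Sections~\ref{S:games}--\ref{S:MG} state the results and apply them. The two main proofs are in the appendices.

\section{Potential Games and Relaxation}\label{S:games}

Consider $n$ agents whose actions have been rescaled to lie in $[-1,1]$. Suppose the potential is a quadratic form plus one-agent terms. Its Gibbs measure can be written
\begin{equation}\label{E:gibbs}
\mu(dx)=\frac1Z\exp\Big(-\tfrac12\,x\cdot Kx+\tfrac12\,x\cdot Jx\Big)\prod_{i=1}^n\nu_i(dx_i),
\end{equation}
where $K$ and $J$ are symmetric and positive semidefinite. The matrix $K$ is the competitive part of the interaction and $J$ is the aligning part. The inverse temperature is included in both. Each $\nu_i$ is an arbitrary probability measure on $[-1,1]$. It encodes the action set of agent $i$ and all one-agent terms.

Under \emph{logit dynamics}, also called Glauber dynamics, each agent revises at rate one and draws a new action from $\mu$ conditioned on the actions $x_{-i}$ of the others. The Dirichlet form is
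\[
\cD(f)=\sum_{i=1}^n\E\Var(f\mid x_{-i}).
\]
Matrix norms below are operator norms.

\begin{theorem}\label{T:main}
There are universal constants $c\in(0,1]$ and $C>0$ with the following property. Let $\eps>0$ and $\Lambda\ge2$ satisfy
\begin{equation}\label{E:hyp}
\max_iK_{ii}\le\eps,\qquad \|K\|\le\Lambda,\qquad \eps\log\Lambda\le c.
\end{equation}
Put $\chi=1+C\sqrt\eps$, and suppose that $\chi\|J\|<1$. Then, with $\Gamma=\chi/(1-\chi\|J\|)$, for every $n$, every choice of the $\nu_i$ and every bounded measurable $f$,
\begin{equation}\label{E:main}
\Var f\le2\Gamma\,\cD(f),\qquad\qquad\|\Cov(x)\|\le\Gamma.
\end{equation}
If every agent has exactly the two actions $\pm1$, the factor $2$ can be omitted.
\end{theorem}

The proof is in Appendix~\ref{S:A}. The condition on $J$ is sharp as $\eps\to0$, since the Curie--Weiss ferromagnet has a transition at $\|J\|=1$.

The first inequality in \eqref{E:main} says that logit dynamics has relaxation time at most $2\Gamma$. The second bounds the volatility, or susceptibility. For $u\in[-1,1]^n$, let $F_n(s)=n^{-1}\log\E e^{s\,u\cdot x}$ be the change in free energy under a field in direction $u$. A field only changes the $\nu_i$, so
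\[
0\le F_n''(s)\le\Gamma\qquad\text{for all }s.
\]
Every infinite-agent limit of $F_n$ therefore has a Lipschitz derivative, and the average $u\cdot x/n$ has variance at most $\Gamma/n$. These properties are what we mean by the absence of a phase transition.

\section{Example: Cournot Networks and Power-Law Falloff}\label{S:cournot}

Let firm $i$ choose its output $q_i$ from an interval or a finite set, contained in an interval of length $2r$. Its payoff is $q_ip_i-C_i(q_i)$, where the cost $C_i$ is bounded and measurable and the inverse demand is
\[
p_i=a_i-\sum_j(S_{ij}-\Delta_{ij})q_j.
\]
Here $S$ and $\Delta$ are symmetric and positive semidefinite. The first describes substitution. The second describes aligning effects, such as the increased local competition of \cite{Ca}. A potential is
\[
V(q)=-\tfrac12\,q\cdot(S-\Delta)q+\sum_i\Big(a_iq_i-C_i(q_i)-\tfrac12(S_{ii}-\Delta_{ii})q_i^2\Big).
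\]
After centering and rescaling, the measure proportional to $e^{\beta V}$ has the form \eqref{E:gibbs} with $K=\beta r^2S$ and $J=\beta r^2\Delta$.

\begin{corollary}\label{C:cournot}
Suppose that $\|S\|\le b$ and $S_{ii}\le b/N$ for all $i$, where $N\ge3$. Put $\chi=1+C(\beta r^2b/N)^{1/2}$. If
\[
\beta r^2b\le\frac{cN}{\log N}\qquad\text{and}\qquad\chi\beta r^2\|\Delta\|<1,
\]
then \eqref{E:main} holds for the rescaled outputs, for any number of firms and any costs and intercepts.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:main} with $\eps=\beta r^2b/N$ and $\Lambda=N$.
\end{proof}

This also gives a rate of convergence for the gradient dynamics $dq=\nabla V\,dt+\sqrt{2/\beta}\,dW$ of \cite{Ca}, reflected at the boundary. Suppose that outputs range over intervals and costs are smooth. Suppose also that each $C_i(q)+(S_{ii}-\Delta_{ii})q^2$ differs from a convex function by a function of oscillation at most $\omega$. A log-concave law on the line has Poincar\'e constant at most $12$ times its variance \cite{Bo}. By the bounded perturbation principle, each one-firm conditional law then has Poincar\'e constant at most $12r^2e^{\beta\omega}$. By \eqref{E:main}, the gradient dynamics has relaxation time at most $24\Gamma\beta r^2e^{\beta\omega}$.

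\begin{example}[One Market]
The standard oligopoly has $S_{ij}=b/n$ and $\Delta=0$, so $N=n$. The conclusion of \cite{Ca} that there is no transition thus persists for unequal firms, fixed costs and indivisible outputs, and for $\beta$ as large as a constant times $n/\log n$.
\end{example}

\begin{example}[Many Markets]\label{Ex:markets}
Let firm $i$ send a fraction $s_{i\alpha}\ge0$ of its output to market $\alpha$, with $\sum_\alpha s_{i\alpha}=1$. The size of the market is $N_\alpha=\sum_js_{j\alpha}$, and its price is $a-(b/N_\alpha)\sum_js_{j\alpha}q_j$. Then
\[
S_{ij}=b\sum_\alpha\frac{s_{i\alpha}s_{j\alpha}}{N_\alpha}.
\]
This matrix is positive semidefinite, with nonnegative entries and row sums $b$, so $\|S\|=b$. If every market share $s_{i\alpha}/N_\alpha$ is at most $1/N$, then $S_{ii}\le b/N$. Corollary~\ref{C:cournot} applies however the markets overlap.
\end{example}

\begin{example}[Power-Law Falloff with Local Competition]\label{Ex:power}
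Place the firms on any finite subset of $\mathbb Z^d$. For an exponent $w>d$ and a range $R\ge2$, let
\[
S_{ij}=\frac bN\Big(1+\frac{|i-j|^2}{R^2}\Big)^{-w/2},\qquad N=\sum_{z\in\mathbb Z^d}\Big(1+\frac{|z|^2}{R^2}\Big)^{-w/2}.
\]
The kernel is a mixture of Gaussians, so $S$ is positive semidefinite. Also $\|S\|\le b$, and $N$ is of order $R^d$. The local term $\delta\sum_{\langle i,j\rangle}q_iq_j$ of \cite{Ca} corresponds to taking $\Delta$ to be $\delta$ times the adjacency matrix. Adding $2d\delta$ to the diagonal, and compensating in the costs, makes $\Delta$ positive semidefinite with norm at most $4d\delta$.

So, provided $4d\chi\beta r^2\delta<1$, there is no transition until $\beta r^2b$ is of order $R^d/\log R$. The bounds are uniform in the region and in its boundary conditions.
\end{example}

\section{Example: Minority Games with Many Markets}\label{S:MG}

In a minority game each agent buys or sells, $\sigma_i=\pm1$, and receives $-\sigma_i\sum_jS_{ij}\sigma_j$. The Gibbs measure is \eqref{E:gibbs} with $K=\beta S$, $J=0$ and uniform $\nu_i$. We first compare Theorem~\ref{T:main} with the criterion of \cite{GSZ}.

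\begin{example}[Agents on a Circle]\label{Ex:circle}
Let $T_{ij}=-\tanh K_{ij}$ for $i\ne j$, and $T_{ii}=0$. For any positive semidefinite $K$ with diagonal at most $\eps$, we have $\sum_j|K_{ij}|^3\le\eps^2\|K\|$. Hence $\lambda_{\max}(T)\le\eps+\eps^2\|K\|/3$, which gives the range quoted in the introduction.

Now take $K_{ij}=\eps\cos(2\pi(i-j)/n)$ with $n>6$, so that $\|K\|=\eps n/2$. The eigenvalue of $T$ on the third Fourier mode is $\tanh\eps+n(\eps^3/24+O(\eps^5))$. For small $\eps$, the condition $\lambda_{\max}(T)<1$ therefore fails once $\|K\|\ge13\eps^{-2}$. Theorem~\ref{T:main} applies up to $\|K\|=e^{c/\eps}$.\footnote{Neither result contains the other, since \cite{GSZ} also allows large individual couplings.}
\end{example}

To see that the logarithm in \eqref{E:hyp} is needed, consider a game with two sides. Each side has $m$ groups of $L$ agents, so $n=2mL$. Every pair of groups from opposite sides shares one market, and each agent trades equally in her $m$ markets. This is Example~\ref{Ex:markets} with $N=2L$. With $\eps=\beta b/N$,
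\begin{equation}\label{E:two}
K_{ij}=\begin{cases}\eps&\text{if $i$ and $j$ are in the same group},\\ \eps/m&\text{if $i$ and $j$ are on opposite sides},\\ 0&\text{otherwise},\end{cases}
\end{equation}
and $\|K\|=2\eps L$. Let $X$ be the sum of the actions on the first side.

\begin{proposition}\label{P:sharp}
Let $0<\eps\le1$, and let $L$ be the least odd integer with $\eps L\ge e^{\pi^2/(2\eps)}$, so that $\|K\|\le3e^{\pi^2/(2\eps)}$. There are $\delta,g>0$, depending only on $\eps$, such that for all $m$,
\[
\mu(|X|\le\delta m)\le e^{-gm}.
\]
Consequently, as $m\to\infty$, the volatility grows linearly in $n$ and the relaxation time grows exponentially in $n$. Every limiting free energy has a corner at zero as a function of a field on the first side.
\end{proposition}

The proof is in Appendix~\ref{S:B}. In one phase the first side buys and the second sells, and in the other phase the roles are reversed. The cause is indivisibility: a group of odd size cannot balance its trades exactly. Poisson summation shows that this effect has size $e^{-\pi^2/(2\eps)}$, as in the smoothing of lattice Gaussians \cite{MR}. It must overcome an entropy cost of order $1/L$.

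As $\eps\to0$, these games have $\beta b\sim(\pi^2/2)N/\log N$. The range in Corollary~\ref{C:cournot} is therefore optimal up to the constant.

\section{Conclusion}\label{S:conclusion}

The absence of a phase transition in the Cournot model depends on small market shares, and holds for any arrangement of markets and any costs. If shares are at most $1/N$ and aligning effects are subcritical, the equilibrium has bounded volatility and bounded relaxation time for inverse temperatures up to order $N/\log N$. Beyond that order, competition alone can produce coexisting phases.

Some questions remain. We have not optimized $c$, and we do not know whether $\pi^2/2$ is its limiting value. We prove an inequality for variance, whereas \cite{MiS} obtains the stronger inequality for entropy in the rank-one case. Finally, for exponents $w\le d$ in Example~\ref{Ex:power} the norm of the interaction grows with the region, and Theorem~\ref{T:main} then loses a logarithm of the volume.

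\appendix

\section{Proof of the Variance Inequality}\label{S:A}

Throughout, $C$ denotes a universal constant whose value may change. We use three standard facts.
\begin{itemize}
\item Further conditioning can only lower an expected conditional variance.
\item For independent coordinates, $\Var f\le\sum_i\E\Var(f\mid x_{-i})$ (Efron--Stein).
\item A density $e^{-U}$ with $\nabla^2U\succeq pI$, $p>0$, satisfies $\Var f\le p^{-1}\E|\nabla f|^2$ (Brascamp--Lieb \cite{BL}).
\end{itemize}
Given a partition of the agents into blocks $B$, write
\[
\cE(f)=\sum_B\E\Var(f\mid x_{B^c}).
\]
A \emph{tilt} of a measure is its normalized product with $e^{h\cdot x}$. The first lemma is the known way of adding an aligning term \cite{BB,CE}.

\begin{lemma}\label{L:align}
Suppose that every tilt of a measure $\mu_0$ on $[-1,1]^n$ satisfies $\Var f\le\gamma\cE(f)$ and $\|\Cov(x)\|\le\chi$. Let $J\succeq0$ and $p=\chi\|J\|<1$. Then every tilt of $e^{x\cdot Jx/2}\mu_0$ satisfies these bounds with $\gamma/(1-p)$ and $\chi/(1-p)$.
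\end{lemma}

\begin{proof}
Draw $x$ from the new measure, and let $y$ be $J^{1/2}x$ plus an independent standard Gaussian vector. Given $y$, the law of $x$ is a tilt of $\mu_0$. The negative log-density of $y$ has Hessian $I-J^{1/2}\Cov(x\mid y)J^{1/2}\succeq(1-p)I$. The gradient of $\E(f\mid y)$ is $J^{1/2}\Cov(x,f\mid y)$, whose squared length is at most $p\Var(f\mid y)$. Brascamp--Lieb gives
\[
\Var f=\E\Var(f\mid y)+\Var\E(f\mid y)\le(1-p)^{-1}\E\Var(f\mid y).
\]
Now apply the two hypotheses conditionally on $y$.
\end{proof}

\subsection*{Block systems}
A \emph{block system with parameter $\eps$} consists of finitely many sites divided into blocks, real fields $h_i$, and Euclidean vectors $v_i$ such that
\[
v_i\cdot v_j=\eps\delta_{ij}\qquad\text{whenever $i$ and $j$ lie in the same block}.
\]
Its measure on spins $\sigma_i=\pm1$ is proportional to $\exp(-\frac12|\Phi|^2+h\cdot\sigma)$, where $\Phi=\sum_i\sigma_iv_i$. Let $\cC(k,\eps)$ be the class of block systems with at most $k$ blocks and parameter at most $\eps$. The class is closed under tilts. Conditioning on one block gives a member of $\cC(k-1,\eps)$.

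\begin{proposition}\label{P:block}
There are universal $c_0,C_0>0$ such that, if $k\ge2$ and $\eps\log k\le c_0$, every system in $\cC(k,\eps)$ satisfies $\Var f\le(1+C_0\sqrt\eps)\,\cE(f)$.
\end{proposition}

For a system with parameter $\eps$, put
\[
\phi_i=v_i\cdot\Phi,\qquad\eta_i=h_i-\phi_i+\eps\sigma_i,\qquad d_i=\E\cosh^2\eta_i.
\]
The local field $\eta_i$ does not depend on the spins in the block of $i$. Given the other blocks, the spins of a block are independent with means $\tanh\eta_i$. In particular, for a constant vector $a$,
\begin{equation}\label{E:linear}
\cE(a\cdot\sigma)=\sum_ia_i^2\E\sech^2\eta_i.
\end{equation}

Call $w=\sum_Bw_B(\sigma_B)$ \emph{additive}, and set $\|w\|^2=\sum_B\Var w_B$. The $w_B$ are determined up to constants, and $\cE(w)\le\|w\|^2$. Let $P_Bf=\E(f\mid\sigma_B)$ and $Tf=\sum_BP_Bf$. Define $\alpha,\rho,\kappa$ to be the least constants such that, for all functions $f$ and vectors $e$,
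\[
\|Tf\|^2\le\alpha^2\cE(f),\qquad\sum_i\frac{\Cov(\phi_i,f)^2}{d_i}\le\rho^2\cE(f),\qquad\Var(e\cdot\Phi)\le\kappa|e|^2.
\]
They are finite for each system, because $\cE(f)=0$ only for constant $f$. With $|a|_d^2=\sum_id_ia_i^2$, the first two inequalities are equivalent to
\begin{equation}\label{E:dual}
\Cov(w,f)\le\alpha\|w\|\,\cE(f)^{1/2},\qquad\Cov\Big(\sum_ia_i\phi_i,f\Big)\le\rho\,|a|_d\,\cE(f)^{1/2}
\end{equation}
for all additive $w$ and all $a$. A class is \emph{$M$-bounded} if $\alpha,\rho,\kappa\le M$ for all its members.

\begin{lemma}\label{L:gap}
If $\cC(k,\eps)$ is $M$-bounded, then its members satisfy $\Var f\le M^2\cE(f)$.
\end{lemma}

\begin{proof}
Induct on the number $j$ of blocks, the case $j=0$ being trivial. Write $\cE^B$ for the form of the system conditioned on $\sigma_B$, so that $\sum_B\E\cE^B(f)=(j-1)\cE(f)$. Then
\[
j\Var f=\sum_B\E\Var(f\mid\sigma_B)+\|Tf\|^2\le(j-1)M^2\cE(f)+M^2\cE(f).\qedhere
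\]
\end{proof}

\begin{lemma}\label{L:base}
If $\eps\le1/132$, then $\cC(12,\eps)$ is $1.1$-bounded.
\end{lemma}

\begin{proof}
The Gram matrix $K$ of the $v_i$ has norm at most $12\eps$. Apply Lemma~\ref{L:align} to a product measure, with $J=12\eps I-K$. It gives $\Var f\le\gamma\cE(f)$ and $\|\Cov(\sigma)\|\le\gamma$, where $\gamma=(1-12\eps)^{-1}\le1.1$. Cauchy--Schwarz in \eqref{E:dual} gives $\alpha\le\gamma$. Since $d_i\ge1$,
\[
\sum_i\Cov(\phi_i,f)^2/d_i\le|K\Cov(\sigma,f)|^2\le(12\eps)^2\gamma\Var f,
\]
so $\rho\le12\eps\gamma$. Finally, $\kappa\le\gamma\|K\|\le12\eps\gamma$.
\end{proof}

\subsection*{Doubling the number of blocks}
From now on, fix $M=1000$.

\begin{lemma}\label{L:double}
If $k\ge12$ and $\cC(k,\eps)$ is $1.1$-bounded, then $\cC(2k,\eps)$ is $M$-bounded.
\end{lemma}

\begin{proof}
Let $\lambda$ be the least constant with $\Var w\le\lambda\|w\|^2$ for additive $w$. On additive functions modulo constants, the inner product of $\|\cdot\|$ satisfies $\langle w',Tw\rangle=\Cov(w',w)$. So $T$ is positive semidefinite there, with top eigenvalue $\lambda$. By duality, $\|Tf\|^2\le\lambda\Var f$ for every $f$. Also $1\le\lambda\le\alpha$, by \eqref{E:dual}.

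We pass from $j-1$ blocks to $j$ blocks, for $k<j\le2k$. Primes denote bounds valid throughout $\cC(j-1,\eps)$.

\emph{The bound on $\lambda$.} This is Oppenheim's argument. Take a top eigenvector $w$ with centered components and $\|w\|=1$, so that $P_Bw=\lambda w_B$. We have $\lambda<j$, since equality would force nonconstant functions of disjoint blocks to coincide. Average the inequality
\[
\Var(w\mid\sigma_B)\le\lambda'\sum_{B'\ne B}\Var(w_{B'}\mid\sigma_B)
\]
and sum over $B$. The left side becomes $\lambda(j-\lambda)$. Since $\sum_{B'\ne B}P_Bw_{B'}=(\lambda-1)w_B$, Cauchy--Schwarz bounds the right side by
\[
\lambda'\Big(j-1-\frac{(\lambda-1)^2}{j-1}\Big)=\lambda'\,\frac{(j-\lambda)(j+\lambda-2)}{j-1}.
\]
Dividing by $j-\lambda$ gives $(\lambda-1)(j-1-\lambda')\le(\lambda'-1)(j-1)$. As long as $\lambda'\le2$, each step multiplies the bound on $\lambda-1$ by at most $(j-1)/(j-3)$. The product of these factors is $2(2k-1)/(k-2)<5$. Hence $\lambda\le1.5$ throughout.

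\emph{The bound on $\alpha$.} For any functions $g^B$ with $\sum_Bg^B=(j-1)g$,
\begin{equation}\label{E:trickle}
(j-1)\Cov(g,f)=\sum_B\E\Cov(g^B,f\mid\sigma_B)+\sum_B\Cov(g^B,P_Bf).
\end{equation}
Take $g=w$ additive and $g^B=w-w_B$. By \eqref{E:dual} and Cauchy--Schwarz, the first sum is at most $(j-1)\alpha'\|w\|\cE(f)^{1/2}$. The second is $\langle Tw-w,Tf\rangle$. It is at most $\alpha\|w\|\cE(f)^{1/2}$, because the spectrum of $T$ lies in $[0,2]$. So $\alpha\le\alpha'(j-1)/(j-2)$. The product of these factors is $(2k-1)/(k-1)$, and hence $\alpha\le3$ throughout.

\emph{The bound on $\rho$.} In \eqref{E:trickle}, take $g=\sum_ia_i\phi_i$ and $g^B=\sum_{i\notin B}a_i\phi_i$. In the system conditioned on $\sigma_B$, the function $\phi_i$ changes only by a constant and $\eta_i$ is unchanged. So the conditional weight $d_i$ has mean equal to the original one, and the first sum is at most $(j-1)\rho'|a|_d\,\cE(f)^{1/2}$. The second sum equals
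\[
\Cov(g,Tf)-\sum_B\Cov\Big(\sum_{i\in B}a_i\phi_i,\,P_Bf\Big).
\]
Use \eqref{E:dual} on each covariance, with $\cE(Tf)\le\|Tf\|^2$ and $\cE(P_Bf)\le\Var P_Bf$. The second sum is then at most $2\rho|a|_d\|Tf\|\le6\rho|a|_d\,\cE(f)^{1/2}$. So $\rho\le\rho'(j-1)/(j-7)$. The product of these factors is $\prod_{l=1}^6(2k-l)/(k-l)\le3^6$, and hence $\rho\le802$.

\emph{The bound on $\kappa$.} For $g=e\cdot\Phi$,
\[
j\Var g=\sum_B\E\Var(g\mid\sigma_B)+\|Tg\|^2\le j\kappa'|e|^2+2\Var g.
\]
So $\kappa\le\kappa'j/(j-2)$. The product of these factors is $2(2k-1)/(k-1)<5$.
\end{proof}

\subsection*{Recovering the constant}

\begin{lemma}\label{L:smooth}
There is a universal $C_1$ with the following property. Let $0<t\le1/(4M)$ and $\eps/t\le1/4$. If $\cC(k,(1+t)\eps)$ is $M$-bounded, then $\cC(k,\eps)$ is $(1+C_1\sqrt{\eps/t})$-bounded.
\end{lemma}

\begin{proof}
Fix a system in $\cC(k,\eps)$. Decreasing $\eps$, we may assume that its parameter is exactly $\eps$. Put $\theta=\eps/t$. We will show that, for every additive $w$ and every $f$,
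\begin{equation}\label{E:key}
\Cov(w,f)+\sum_ia_i\Cov(\phi_i,f)\le(1+C\sqrt\theta)\,\|w\|\,\cE(f)^{1/2},
\end{equation}
where $a_i=\Cov(w_B,\sigma_i)$ for $i\in B$.

\emph{Step 1: Local fields concentrate.} The second derivative of $s\mapsto\log\E e^{s\phi_i}$ is the variance of $\phi_i$ under a tilt, so it is at most $M\eps\le\theta$. Thus $\phi_i-\E\phi_i$ is subgaussian with variance parameter $\theta$. The variable $X_i=|\eta_i-\E\eta_i|$ is at most $|\phi_i-\E\phi_i|+2\eps$, and therefore
\begin{equation}\label{E:conc}
\E(e^{2X_i}-1)^2\le C\theta,\qquad d_i\E\sech^2\eta_i\le(\E e^{2X_i})^2\le C.
\end{equation}
Here and below we use that $\log\cosh$ is $1$-Lipschitz. The same estimates hold for every member of $\cC(k,(1+t)\eps)$.

\emph{Step 2: A Gaussian observation.} Let $W$ be a standard Brownian motion independent of $\sigma$. For $0\le\tau\le t$, let $Y_\tau=\tau\Phi+W_\tau$, and let $\cF_\tau$ be the filtration of $Y$. A subscript $\tau$ on $\E$, $\Var$, $\Cov$ or $\cE$ denotes conditioning on $\cF_\tau$. Given $\cF_\tau$, the spins form the block system with vectors $\sqrt{1+\tau}\,v_i$ and fields $h_i+v_i\cdot Y_\tau$. This system belongs to $\cC(k,(1+t)\eps)$, and its local fields are
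\[
\eta_i^\tau=\eta_i+\tau\eps\sigma_i+v_i\cdot W_\tau.
\]

Fix a block $B$. Put $\Phi_B=\sum_{i\in B}\sigma_iv_i$, $\Phi'=\Phi-\Phi_B$ and $N_B=Y_t-(1+t)\Phi_B$. Since $|\Phi_B|^2$ is constant, the joint density of $(\sigma,N_B)$ is proportional to
\[
\exp\Big(h\cdot\sigma-\frac{1+t}2|\Phi'|^2+N_B\cdot\Phi'-\frac{N_B\cdot\Phi_B}t-\frac{|N_B|^2}{2t}\Big).
\]
Given $N_B$, the spins of $B$ are therefore independent of each other and of $\sigma_{B^c}$. They have means $\tanh\xi_i$, where
\begin{equation}\label{E:xi}
\xi_i=h_i-\frac{v_i\cdot N_B}t=h_i-\frac{v_i\cdot Y_t}t+(\theta+\eps)\sigma_i=\eta_i+\theta\sigma_i-\frac{v_i\cdot W_t}t.
\end{equation}
Also given $N_B$, the spins of $B^c$ form a member of $\cC(k,(1+t)\eps)$. So the negative log-density of $N_B$ has Hessian
\[
\frac It-\Cov(\Phi'\mid N_B)-\frac1{t^2}\sum_{i\in B}\sech^2(\xi_i)\,v_iv_i^{\mathsf T}\succeq\frac{1-Mt-\theta}t\,I\succeq\frac I{2t}.
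\]
By Brascamp--Lieb and orthogonality within $B$, smooth functions $g$ of $\xi_B=(\xi_i)_{i\in B}$ satisfy
\begin{equation}\label{E:pxi}
\Var g(\xi_B)\le2\theta\,\E|\nabla g(\xi_B)|^2.
\end{equation}

\emph{Step 3: Linearization within a block.} Let $G_B=\E(w_B\mid N_B)$. This is a smooth function of $\xi_B$, with partial derivatives $c_i=\Cov(w_B,\sigma_i\mid N_B)$. We claim that, for $0\le\tau\le t$,
\begin{equation}\label{E:lin}
\sum_{i\in B}\E\big[(c_i-a_i)^2\cosh^2\eta_i^\tau\big]\le C\theta\Var w_B,\qquad\sum_{i\in B}a_i^2\le C\Var w_B.
\end{equation}
We may assume $\Var w_B=1$. For random vectors indexed by $B$, write $U\approx U'$ if $\sum_i\E(U_i-U_i')^2\le C\theta$. Products of such vectors are taken entrywise.

Let $s_i=\sech\xi_i$. Given $N_B$, the products $\prod_{i\in A}(\sigma_i-\tanh\xi_i)/s_i$, $A\subset B$, are an orthonormal basis. Let $\hat w_A(\xi_B)$ be the coefficients of $w_B$ in this basis, so that $\E\sum_{A\ne\emptyset}\hat w_A^2\le1$. Put $p_i=\hat w_{\{i\}}$. Then $c_i=s_ip_i$ and $p_i=s_ig_i$, where $g_i$ is the conditional mean of $\frac12(w_B|_{\sigma_i=1}-w_B|_{\sigma_i=-1})$ and does not depend on $\xi_i$. Differentiating,
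\[
\frac{\partial p_i}{\partial\xi_i}=-p_i\tanh\xi_i,\qquad\frac{\partial p_i}{\partial\xi_j}=s_j\hat w_{\{i,j\}}\quad(j\ne i).
\]
Hence $\E\sum_i|\nabla p_i|^2\le2$, and \eqref{E:pxi} gives
\begin{equation}\label{E:c1}
p\approx\E p.
\end{equation}

Next let $Z_i=\theta+|v_i\cdot W_t|/t+|v_i\cdot W_\tau|$. It bounds both $|\xi_i-\eta_i|$ and $|\eta_i^\tau-\eta_i|$. Its two Gaussian terms have variance at most $\theta$, so $\E(e^{3Z_i}-1)^2\le C\theta$ and $\E e^{-6Z_i}\ge1/C$. By orthogonality, the process $v_i\cdot W$ is independent of $\sigma$ and the processes $v_j\cdot W$, $j\in B\setminus\{i\}$. Therefore $Z_i$ is independent of $p_i^\circ=g_i\sech\eta_i$.

Each of $p_i$ and $c_i\cosh\eta_i^\tau$ equals $p_i^\circ$ times a factor in $[e^{-3Z_i},e^{3Z_i}]$. Independence gives first $\sum_i\E(p_i^\circ)^2\le C$, and then
\begin{equation}\label{E:c2}
c\cosh\eta^\tau\approx p^\circ\approx p.
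\end{equation}

Finally let $\omega_i=\cosh(\E\eta_i)$. The logarithms of $\omega_is_i$ and $\cosh(\eta_i^\tau)/\omega_i$ are at most $X_i+Z_i$ in absolute value. By \eqref{E:conc}, both variables are within $C\sqrt\theta$ of $1$ in $L^2$. Since $\omega_i\E c_i-\E p_i=\E[p_i(\omega_is_i-1)]$, Cauchy--Schwarz gives $\omega\E c\approx\E p$.

By the law of total covariance, $a_i-\E c_i=\Cov(G_B,\tanh\xi_i)$. For any unit vector $y$, \eqref{E:pxi} gives
\[
\Var\Big(\sum_iy_i\omega_i\tanh\xi_i\Big)\le2\theta\sum_iy_i^2\omega_i^2\E s_i^4\le C\theta.
\]
As $\Var G_B\le1$, it follows that $\omega a\approx\omega\E c$, and so $\omega a\approx\E p$. In particular $\sum_i\omega_i^2a_i^2\le C$, which proves the second part of \eqref{E:lin}. It also gives
\begin{equation}\label{E:c3}
a\cosh\eta^\tau\approx\omega a\approx\E p.
\end{equation}
The first part of \eqref{E:lin} follows from \eqref{E:c1}, \eqref{E:c2} and \eqref{E:c3}.

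\emph{Step 4: The sum of the remainders.} Put $H_B=G_B-\sum_{i\in B}a_i\xi_i$ and $H=\sum_BH_B$. We claim that
\begin{equation}\label{E:rem}
\Cov(H,f)\le C\sqrt\theta\,\|w\|\,\cE(f)^{1/2}.
\end{equation}
By the middle expression in \eqref{E:xi}, $H_B$ is a function of $(\sigma_B,Y_t)$. It is smooth in $Y_t$ with bounded derivatives, and the gradient of $H$ in $Y_t$ is
\[
\nabla H=-\frac1t\sum_i(c_i-a_i)v_i.
\]
Let $L_\tau$ be the least nonnegative number such that $\Cov_\tau(H,g)\le L_\tau\cE_\tau(g)^{1/2}$ for all functions $g$ of $\sigma$, and put $\ell(\tau)=(\E L_\tau^2)^{1/2}$. Lemma~\ref{L:gap} gives $L_\tau^2\le M^2\Var_\tau H$, so $\ell$ is bounded on $[0,t]$. Given $\cF_t$, the function $H$ is additive. So \eqref{E:dual}, \eqref{E:pxi} and \eqref{E:lin} give
\[
\ell(t)^2\le M^2\sum_B\Var H_B\le2\theta M^2\sum_i\E(c_i-a_i)^2\le C\theta^2\|w\|^2.
\]

The martingales $\E_\tau f$ and $\E_\tau H$ are smooth functions of $(\tau,Y_\tau)$. Indeed, the conditional weights of $\sigma$ depend on $Y_\tau$ through the factor $e^{Y_\tau\cdot\Phi}$, and $Y_t$ equals $Y_\tau+(t-\tau)\Phi$ plus an independent Gaussian. Their gradients in $Y_\tau$ are, respectively,
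\[
u_\tau=\Cov_\tau(\Phi,f)\qquad\text{and}\qquad\E_\tau\nabla H+\Cov_\tau(\Phi,H).
\]
Since $Y$ has quadratic covariation $\tau I$, It\^o's formula gives, for $s\le t$,
\begin{equation}\label{E:ito}
\Cov_s(H,f)=\E_s\Big[\Cov_t(H,f)+\int_s^t\big(u_\tau\cdot\E_\tau\nabla H+\Cov_\tau(H,u_\tau\cdot\Phi)\big)\,d\tau\Big].
\end{equation}
Apply \eqref{E:linear}, \eqref{E:conc} and the bound $\rho\le M$ to the conditioned system. They give
\[
\cE_\tau(u_\tau\cdot\Phi)=\sum_i(v_i\cdot u_\tau)^2\E_\tau\sech^2\eta_i^\tau\le C\cE_\tau(f).
\]
So $\Cov_\tau(H,u_\tau\cdot\Phi)\le CL_\tau\cE_\tau(f)^{1/2}$. With $Q_\tau^2=\sum_i\E_\tau[(c_i-a_i)^2\cosh^2\eta_i^\tau]$, Cauchy--Schwarz and the same bound give
\[
|u_\tau\cdot\E_\tau\nabla H|\le Ct^{-1}Q_\tau\,\cE_\tau(f)^{1/2}.
\]
Insert these estimates in \eqref{E:ito}, and use $\E_s\cE_\tau(f)\le\cE_s(f)$. Taking the supremum over $f$ yields
\[
L_s\le(\E_sL_t^2)^{1/2}+C\int_s^t\Big(t^{-1}(\E_sQ_\tau^2)^{1/2}+(\E_sL_\tau^2)^{1/2}\Big)\,d\tau.
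\]
By \eqref{E:lin}, $\E Q_\tau^2\le C\theta\|w\|^2$. Taking $L^2$ norms,
\[
\ell(s)\le C\sqrt\theta\,\|w\|+C\int_s^t\ell(\tau)\,d\tau.
\]
Gronwall's inequality gives $\ell(0)\le C\sqrt\theta\|w\|$, which is \eqref{E:rem}.

\emph{Step 5: Conclusion.} Decompose
\[
w=\sum_B(w_B-G_B)+H+\sum_ia_i\xi_i.
\]
By Step 2, $G_B=\E(w_B\mid N_B,\sigma_{B^c})$. Hence
\[
\sum_B\Cov(w_B-G_B,f)=\sum_B\E\Cov(w_B,f\mid N_B,\sigma_{B^c})\le\|w\|\,\cE(f)^{1/2}.
\]
By \eqref{E:xi}, $\Cov(\xi_i,f)=-\Cov(\phi_i,f)+(\theta+\eps)\Cov(\sigma_i,f)$. Lemma~\ref{L:gap}, \eqref{E:linear} and \eqref{E:lin} give
\[
\Cov(a\cdot\sigma,f)\le M^2|a|\,\cE(f)^{1/2}\le C\|w\|\,\cE(f)^{1/2}.
\]
Together with \eqref{E:rem}, these estimates prove \eqref{E:key}.

Now put $z=\sum_i\Cov(\phi_i,f)\,\sigma_i$. The left side of \eqref{E:key} is $\langle w,Tf+z\rangle$. Choosing $w=Tf+z$ gives $\|Tf+z\|\le(1+C\sqrt\theta)\cE(f)^{1/2}$. The cross term is
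\[
\langle Tf,z\rangle=\sum_i\Cov(\sigma_i,f)\Cov(\phi_i,f)=|\Cov(\Phi,f)|^2\ge0.
\]
Therefore
\[
\|Tf\|^2+\|z\|^2\le(1+C\sqrt\theta)^2\cE(f).
\]
This bounds $\alpha$. It bounds $\rho$ as well, because \eqref{E:linear} and Jensen's inequality give
\[
\|z\|^2\ge\cE(z)\ge\sum_i\Cov(\phi_i,f)^2/d_i.
\]
For $\kappa$, take $f=e\cdot\Phi$, where $e$ is a top eigenvector of $\Cov(\Phi)$. Then $z=\kappa f$, so $\kappa^2\cE(f)\le(1+C\sqrt\theta)^2\cE(f)$. If $\kappa>0$ then $f$ is not constant, and we may divide by $\cE(f)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:block}]
Choose $\theta_0\le1/4$ with $C_1\sqrt{\theta_0}\le0.1$, and set
\[
A_0=4M/\theta_0,\qquad\eps_j=\frac1{A_0(j+1)}.
\]
We claim that $\cC(12\cdot2^j,\eps_j)$ is $1.1$-bounded for every $j\ge0$. Lemma~\ref{L:base} gives the case $j=0$. Given the claim for $j$, Lemma~\ref{L:double} shows that $\cC(12\cdot2^{j+1},\eps_j)$ is $M$-bounded. Take $t=\eps_{j+1}/\theta_0$. Then $t\le1/(4M)$ and $t\le1/(j+2)$, so $(1+t)\eps_{j+1}\le\eps_j$. Lemma~\ref{L:smooth} gives the claim for $j+1$.

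Now let $j=\lceil\log_2k\rceil$. For small $c_0$, the hypothesis implies $2\eps\le\eps_j$ and $\eps\le1/(16M)$. Apply Lemma~\ref{L:smooth} once more, with $t=1/(4M)$. It shows that $\cC(k,\eps)$ is $(1+C\sqrt\eps)$-bounded. Lemma~\ref{L:gap} completes the proof.
\end{proof}

\subsection*{Reduction to block systems}
We use the following theorem \cite[Corollary 1.5]{MSS}. If finitely many vectors satisfy $\sum_iu_iu_i^*=I$ and $|u_i|^2\le\delta$, then for every $k$ they can be divided into $k$ classes $B$, each with
\[
\Big\|\sum_{i\in B}u_iu_i^*\Big\|\le(k^{-1/2}+\delta^{1/2})^2.
\]
The same holds when $\sum_iu_iu_i^*\preceq I$, since we may adjoin short vectors to complete the sum.

\begin{proof}[Proof of Theorem~\ref{T:main}]
\emph{Two actions, $J=0$.} Write $K/\Lambda$ as a Gram matrix and apply the theorem just quoted, with $\delta=\eps/\Lambda$ and $k=\lceil\Lambda/\eps\rceil$. It gives at most $k$ blocks with $\|K_{BB}\|\le4\eps$. Let $J_0$ be block diagonal, with blocks $4\eps I-K_{BB}$. Then $0\preceq J_0\preceq4\eps I$, and $K+J_0$ is the Gram matrix of a block system with parameter $4\eps$.

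If $c$ is small, \eqref{E:hyp} implies $k\ge2$ and $4\eps\log k\le c_0$, since $\eps\log(1/\eps)\to0$. So Proposition~\ref{P:block} applies to this system and its tilts. In a block system $\cE(f)\le\cD(f)$, by Efron--Stein within each block, and $\cD(a\cdot\sigma)\le|a|^2$. Now remove $J_0$ by Lemma~\ref{L:align}, using the partition into single agents. For the interaction $K$ and all fields, we obtain
\begin{equation}\label{E:ising}
\Var f\le\chi\,\cD(f),\qquad\|\Cov(\sigma)\|\le\chi,\qquad\chi=1+C\sqrt\eps.
\end{equation}

\emph{General actions, $J=0$.} We use duplicate variables, a classical device \cite{Gi}; see \cite{GS} for a recent use in Poincar\'e inequalities. Let $x,x'$ be independent with law $\mu$. Condition on $y=(x+x')/2$ and on the numbers $r_i=|x_i-x_i'|/2\le1$. For the agents with $r_i>0$, write $x_i=y_i+r_i\sigma_i$ and $x_i'=y_i-r_i\sigma_i$.

Under the reference measures these signs are independent and uniform. Under $\mu\otimes\mu$ they therefore form a zero-field Ising model with interaction $2r_ir_jK_{ij}$. This matrix is positive semidefinite, with diagonal at most $2\eps$ and norm at most $2\Lambda$. So \eqref{E:ising} applies to it, after adjusting $c$ and $C$.

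The function $F=f(x)-f(x')$ is odd in $\sigma$, so its conditional mean is zero. Hence
\[
2\Var f=\E F^2\le\chi\sum_i\E\Var(F\mid y,r,\sigma_{-i}).
\]
The conditioning determines $x_{-i}$ and $x_{-i}'$, so the $i$th term is at most $4\E\Var(f\mid x_{-i})$. This gives $\Var f\le2\chi\cD(f)$. For $f=a\cdot x$, the $i$th term is at most $4a_i^2\E r_i^2=2a_i^2\Var x_i\le2a_i^2$. This gives $\|\Cov(x)\|\le\chi$.

\emph{General $J$.} Both sets of bounds hold for all tilts, because a tilt only changes the $\nu_i$. Lemma~\ref{L:align} now gives the theorem.
\end{proof}

\section{Solution of the Two-Sided Minority Game}\label{S:B}

We prove Proposition~\ref{P:sharp}. Let $x_1,\dots,x_m$ and $y_1,\dots,y_m$ be the group totals on the two sides, with sums $X$ and $Y$. By \eqref{E:two},
\[
\tfrac12\,\sigma\cdot K\sigma=\frac\eps2\sum_{l=1}^m(x_l^2+y_l^2)+\frac\eps mXY.
\]
Let $U_L$ be a sum of $L$ independent uniform signs. Let $p$ be the probability law proportional to $\Pr(U_L=x)\,e^{-\eps x^2/2}$, and put $\psi(s)=\sum_xp(x)e^{sx}$. The group totals have density $Z^{-1}e^{-\eps XY/m}$ with respect to $p^{\otimes2m}$. Define
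\[
g=\log\psi(\eps)-\frac\eps2.
\]

\begin{lemma}\label{L:gain}
If $0<\eps\le1$, $L$ is odd and $\eps L\ge e^{\pi^2/(2\eps)}$, then $g>0$.
\end{lemma}

\begin{proof}
Completing the square and using the symmetry of $U_L$,
\[
e^g=\frac{\E e^{-\eps(U_L-1)^2/2}}{\E e^{-\eps U_L^2/2}}=\frac{\E e^{-\eps U_{L+1}^2/2}}{\E e^{-\eps U_L^2/2}}.
\]
Let $p_*=\Pr(U_L=1)=\Pr(U_{L+1}=0)$. For odd $x$, we have $\Pr(U_L=x)\le p_*$. With $L+1=2n'$ and $0\le j\le n'$,
\[
\frac{\Pr(U_{L+1}=2j)}{p_*}=\prod_{l=1}^j\Big(1-\frac{2l-1}{n'+l}\Big)\ge1-\frac{j^2}{n'}.
\]
So $\Pr(U_{L+1}=x)\ge p_*(1-x^2/(2L))$ for every even $x$. The numerator of $e^g$ therefore exceeds the denominator by at least $p_*$ times
\[
\sum_{x\in\mathbb Z}(-1)^xe^{-\eps x^2/2}-\frac1{2L}\sum_{x\text{ even}}x^2e^{-\eps x^2/2}.
\]
By Poisson summation, the first sum equals
\[
\sqrt{2\pi/\eps}\,\sum_{l\text{ odd}}e^{-\pi^2l^2/(2\eps)}\ge2\sqrt{2\pi/\eps}\,e^{-\pi^2/(2\eps)}.
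\]
Since $x^2e^{-\eps x^2/4}\le4/(e\eps)$, the second sum is at most
\[
\frac4{e\eps}\sum_{j\in\mathbb Z}e^{-\eps j^2}\le\frac4{e\eps}\big(1+\sqrt{\pi/\eps}\big)\le\frac3\eps\sqrt{\pi/\eps}.
\]
The difference is at least $\sqrt{\pi/\eps}\,\big(2\sqrt2\,e^{-\pi^2/(2\eps)}-3/(2\eps L)\big)$, which is positive.
\end{proof}

To bound $Z$ from below, use the Gibbs variational principle with a product trial measure. Tilt each $x_l$ by $e^{\eps x}$ and each $y_l$ by $e^{-\eps y}$. The tilted means are $\pm u$, where $u=\psi'(\eps)/\psi(\eps)$. Then
\[
\log Z\ge\eps mu^2-2m\big(\eps u-\log\psi(\eps)\big)=2mg+\eps m(u-1)^2\ge2mg.
\]
On the other hand, $p$ is symmetric and supported in $[-L,L]$, so $\psi(s)\le e^{L^2s^2/2}$. Summing over the second side first,
\[
Z\,\mu(|X|\le\delta m)\le\sup_{|s|\le\eps\delta}\psi(s)^m\le e^{mL^2\eps^2\delta^2/2}.
\]
Choosing $\delta=\sqrt{2g}/(\eps L)$ gives $\mu(|X|\le\delta m)\le e^{-gm}$.

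The consequences follow because the law of $X$ is symmetric. First, $\Var X\ge\delta^2m^2(1-e^{-gm})$, and $X$ is a sum of $mL$ spins. So $\|\Cov(\sigma)\|$ is at least of order $m$.

Next, $f=\sgn X$ has variance at least $1-e^{-gm}$. One agent can change $f$ only when $|X|\le2$, so $\cD(f)\le ne^{-gm}$ once $\delta m\ge2$. The relaxation time is therefore at least $(e^{gm}-1)/n$.

Finally,
\[
\frac1n\log\E e^{sX}\ge\frac{\delta|s|}{2L}+\frac1n\log\frac{1-e^{-gm}}2,
\]
and the left side vanishes at $s=0$. Every limit of it thus has a corner at $s=0$. \qed

\begin{thebibliography}{GLWZ}

\bibitem[AKV]{AKV} N. Anari, F. Koehler and T.-D. Vuong, \emph{Trickle-down in localization schemes and applications}, STOC 2024.

\bibitem[ALO]{ALO} N. Anari, K. Liu and S. Oveis Gharan, \emph{Spectral independence in high-dimensional expanders and applications to the hardcore model}, FOCS 2020.

\bibitem[BB]{BB} R. Bauerschmidt and T. Bodineau, \emph{A very simple proof of the LSI for high temperature spin systems}, J. Funct. Anal. 276 (2019).

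\bibitem[Bl]{Bl} L. Blume, \emph{The statistical mechanics of strategic interaction}, Games Econom. Behav. 5 (1993).

\bibitem[Bo]{Bo} S. Bobkov, \emph{Isoperimetric and analytic inequalities for log-concave probability measures}, Ann. Probab. 27 (1999).

\bibitem[BL]{BL} H. Brascamp and E. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems}, J. Funct. Anal. 22 (1976).

\bibitem[Ca]{Ca} M. Campbell, \emph{A Gibbsian approach to potential game theory}, arXiv:cond-mat/0502112.

\bibitem[CE]{CE} Y. Chen and R. Eldan, \emph{Localization schemes: a framework for proving mixing bounds for Markov chains}, arXiv:2203.04163.

\bibitem[CNZ]{CNZ} S. Chewi, A. Nitanda and M. S. Zhang, \emph{Uniform-in-$N$ log-Sobolev inequality for the mean-field Langevin dynamics with convex energy}, arXiv:2409.10440.

\bibitem[EM]{EM} A. El Alaoui and A. Montanari, \emph{An information-theoretic view of stochastic localization}, IEEE Trans. Inform. Theory 68 (2022).

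\bibitem[E]{E} R. Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. 23 (2013).

\bibitem[EKZ]{EKZ} R. Eldan, F. Koehler and O. Zeitouni, \emph{A spectral condition for spectral gap: fast mixing in high-temperature Ising models}, Probab. Theory Related Fields 182 (2022).

\bibitem[GS]{GS} A. Galanis and D. \v Stefankovi\v c, \emph{Low-temperature sampling via equilibrium disagreements}, arXiv:2611.08416.

\bibitem[Gi]{Gi} J. Ginibre, \emph{General formulation of Griffiths' inequalities}, Comm. Math. Phys. 16 (1970).

\bibitem[GLWZ]{GLWZ} A. Guillin, W. Liu, L. Wu and C. Zhang, \emph{Uniform Poincar\'e and logarithmic Sobolev inequalities for mean field particle systems}, Ann. Appl. Probab. 32 (2022).

\bibitem[GSZ]{GSZ} H. Guo, D. A. Spielman and X. Zhang, \emph{Subgaussian vector balancing by an Ising model}, arXiv:2610.18639.

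\bibitem[MSS]{MSS} A. Marcus, D. A. Spielman and N. Srivastava, \emph{Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. 182 (2015).

\bibitem[MR]{MR} D. Micciancio and O. Regev, \emph{Worst-case to average-case reductions based on Gaussian measures}, SIAM J. Comput. 37 (2007).

\bibitem[MiS]{MiS} D. Mikulincer and Y. Sohn, \emph{Fast mixing in Ising models with a negative spectral outlier via Gaussian approximation}, arXiv:2512.22803.

\bibitem[MS]{MS} D. Monderer and L. Shapley, \emph{Potential games}, Games Econom. Behav. 14 (1996).

\bibitem[O]{O} I. Oppenheim, \emph{Local spectral expansion approach to high dimensional expanders, Part I: descent of spectral gaps}, Discrete Comput. Geom. 59 (2018).

\bibitem[Wa1]{Wa1} Sihan Wang, \emph{Optimal mixing of Glauber dynamics for the Sherrington--Kirkpatrick model at $\beta<1/2$}, arXiv:2608.22159.

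\bibitem[Wa2]{Wa2} Songbo Wang, \emph{Uniform log-Sobolev inequalities for mean field particles with flat-convex energy}, arXiv:2408.03283.

\end{thebibliography}

\end{document}
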